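\documentclass[reqno]{amsart}
\usepackage{amssymb,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Hodge Theorem on a Supermanifold}
\author{Claude}
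\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Riemannian supermanifold the $L^2$ pairing of forms is indefinite, and the classical proof of Hodge's theorem breaks down. We prove that the theorem nevertheless holds for generic metrics. Every metric $g$ has a canonical nilpotent deformation $g_t$ such that, for all large $t$ and for all but countably many real $t$, each class of differential or integral forms has exactly one harmonic representative, in all degrees at once. In every degree there are also metrics for which the theorem fails. On a compact complex supermanifold, split or not, we prove the Hodge theorem for the Dolbeault complex of a generic Hermitian metric, with coefficients in any holomorphic vector bundle. By contrast, no K\"ahler metric on a supermanifold of positive odd dimension satisfies either theorem.
\end{abstract}

\maketitle
\tableofcontents

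\section{Introduction}

\noindent Hodge's theorem is the main link between the analysis and the topology of a compact manifold. It says that every form is uniquely the sum of a harmonic, an exact and a coexact form, and it rests on the positivity of the $L^2$ product. On a supermanifold this positivity is lost. The Berezin integral sees only the top coefficient in the odd variables, and a metric is skew-symmetric in the odd directions. Thus the total volume may vanish, and a non-zero form may be both exact and harmonic. A second difficulty is that there are forms of arbitrarily high degree, and that their duals are not differential forms but \emph{integral forms} \cite{DM} \cite{Manin}.

The formal ingredients of a Hodge theory are available. Castellani, Catenacci and Grassi \cite{CCG} constructed a Hodge star from differential to integral forms, and the associated Laplacian, with Hodge's theorem as a motivation; see also \cite{CG}. Elliptic operators on supermanifolds were studied by Rempel and Schmitt \cite{RS}. The problem of extending Hodge theory to supergeometry was raised by Catenacci, Grassi and Noja \cite[\S 8]{CGN}. On the cohomological side, Cacciatori, Noja and Re \cite{CNR} showed that differential and integral forms both compute the cohomology of the reduced manifold. They also found that the Hodge-to-de Rham spectral sequence need not degenerate at page one when the reduced manifold is K\"ahler, and asked whether it degenerates at page two. Polishchuk \cite{Po} proved that it does for split supervarieties and in odd dimension two, but not in general; the resulting filtration is studied in \cite{PV}. These works leave open whether cohomology can be represented by harmonic forms, and we know of no earlier theorem to this effect for general compact supermanifolds.

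In this paper we prove such a theorem. Let $A^k$ be the space of $k$-forms on a compact Riemannian supermanifold, and let $\Hh^k=\ker d\cap\ker d^*$ be the space of harmonic $k$-forms. We say that the metric is \emph{Hodge in degree $k$} if
\begin{equation}\label{hodge}
A^k=\Hh^k\oplus dA^{k-1}\oplus d^*A^{k+1},
\end{equation}
and that it is \emph{Hodge} if this holds for all $k$. In even dimension $n$, condition \eqref{hodge} holds precisely when every class of differential $k$-forms and every class of integral $(n-k)$-forms has exactly one harmonic representative. A metric $g$ determines a canonical vector field $V$, the gradient of half the squared distance from the reduced manifold. We define the \emph{radial deformation} $g_t$ of $g$ by
\[
g_t^{-1}=g^{-1}+t\,V\otimes V .
\]
It changes only the nilpotent terms of $g$, so all the $g_t$ have the same \emph{reduction}.

\begin{theorem}[Main Theorem]\label{main}
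Let $(\M,g)$ be a compact oriented Riemannian supermanifold of dimension $n|2m$, with $m\geq1$.
\begin{enumerate}[leftmargin=*]
\item There is a number $t_0$ such that, for all $t\geq t_0$, the metric $g_t$ is Hodge and its $L^2$ pairing is positive definite on harmonic forms.
\item For each $k$, the metric $g_t$ is Hodge in degree $k$ for all real $t$ outside a closed discrete set. The metrics which are Hodge in degree $k$ form a dense open set, and the Hodge metrics form a dense $G_\delta$ set. This holds in the space of all metrics, and also in the space of metrics with a given reduction.
\item For each $k\geq0$, there is a metric with the same reduction as $g$ which is not Hodge in degree $k$.
\end{enumerate}
\end{theorem}

\noindent The number $t_0$ does not depend on the degree, although the de Rham complex is unbounded. The third statement shows that a condition on the metric is needed on every supermanifold and in every degree. We prove Theorem \ref{main} in Section 5. Its holomorphic counterpart, proved in Section 6, is the following.

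\begin{theorem}[Hodge Theorem for Complex Supermanifolds]\label{complex}
Let $\X$ be a compact complex supermanifold of dimension $r|m$, with $m\geq 1$, and let $\mathcal E$ be a Hermitian holomorphic vector bundle on $\X$.
\begin{enumerate}[leftmargin=*]
\item For each $(p,q)$, there is a dense open set of Hermitian metrics on $\X$ for which
\[
A^{p,q}(\mathcal E)=\Hh^{p,q}(\mathcal E)\oplus\im\bar\partial\oplus\im\bar\partial^*,\qquad \Hh^{p,q}(\mathcal E)\cong H^q(\X,\Omega^p_\X\otimes\mathcal E).
\]
The Hermitian metrics which satisfy this for all $(p,q)$, and \eqref{hodge} for all $k$, form a dense $G_\delta$ set.
\item Let $k>r$. For a K\"ahler metric on $\X$, the decomposition \eqref{hodge} fails in degree $2k$, and the decomposition above fails for $\mathcal E=\OO_\X$ in bidegree $(k,k)$.
\end{enumerate}
\end{theorem}

\noindent The classical proof of degeneration at page one needs a metric which is both K\"ahler and Hodge. Theorem \ref{complex} shows that the second property can always be achieved, but never together with the first.

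The proof of the Main Theorem starts from an exact formula: the codifferential of $g_t$ is linear in $t$. As $t\to+\infty$, the odd directions come to resemble a small round sphere of dimension $0|2m$, whose Laplacian has positive spectrum apart from the constants. This pushes the harmonic forms towards the ordinary forms, on which the pairing is positive. The method adapts the adiabatic limit of Mazzeo and Melrose \cite{MM} and the deformation of Witten \cite{Wi} to indefinite pairings. We also use Kostant's notion of disjoint operators \cite{Ko} and Koszul's way of splitting a supermanifold by a vector field \cite{Kz}. Laplacians of non-positive pairings have appeared on ordinary manifolds in the theory of analytic torsion \cite{BH}.

\section{Preliminaries: Main Definitions}

\noindent Throughout, $\M$ is a compact real supermanifold of dimension $n|2m$, $m\geq1$, whose reduced manifold $M$ is oriented and, without loss of generality, connected. We write $\J\subset\OO_\M$ for the ideal generated by the odd functions. The tangent sheaf restricts on $M$ to $TM\oplus N$, with $N$ purely odd, and we view each fibre $N_x$ as a supermanifold of dimension $0|2m$.

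Forms are smooth and complex-valued. We use the sign rules of \cite{DM}, in which $d$ is even and conjugation preserves the order of factors. The complex $\Omega^\bullet_{odd}$ of \cite{CNR} differs from ours only by changes of parity. With these rules, the identities of tensor calculus hold verbatim for even arguments, with supertraces and Berezinians in place of traces and determinants. We write $\{P,P'\}=PP'+P'P$.

\begin{definition}[Riemannian Metric]
A Riemannian metric on $\M$ is an even, real, supersymmetric, nondegenerate bilinear form $g$ on the tangent sheaf which is positive definite on $TM$. Its \emph{reduction} is its restriction to $TM\oplus N$. Spaces of metrics carry the $C^\infty$ topology.
\end{definition}

\noindent The reduction consists of a Riemannian metric on $M$ and a symplectic structure on $N$. The latter gives each $N_x$ a constant metric, which we call \emph{flat}. Let $f_x$ be the quadratic function on $N_x$ whose gradient is the Euler vector field $\sum\theta^\alpha\partial_{\theta^\alpha}$. A metric has a Berezin volume $dv=|\mathrm{Ber}\,g|^{1/2}[dx|d\theta]$, and we orient $N$ so that $\int_{N_x}e^{-f_x}dv>0$.

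The metric induces a bilinear form $\langle\,,\rangle$ on forms, normalized so that the product with an even $1$-form is adjoint to the contraction with the dual vector field. The \emph{$L^2$ pairing} and the \emph{codifferential} are defined by
\begin{equation}\label{pairing}
(\alpha,\beta)=\int_\M\langle\bar\alpha,\beta\rangle\,dv,\qquad (d\alpha,\beta)=(\alpha,d^*\beta).
\end{equation}
The pairing is \emph{super-Hermitian}: the even and odd parts are orthogonal, and it is Hermitian on the first and skew-Hermitian on the second. There is a Levi-Civita connection $\nabla$ \cite{Go}. As in the ordinary case, $d$ is the antisymmetrization of $\nabla$ and $-d^*$ is its contraction.

The integral forms of degree $n-k$ are the sections of $\mathcal{H}om(\Omega^k_\M,\mathcal{B}er(\M))$. Their differential $\delta$ is, up to sign, the transpose of $d$ under integration \cite{Manin} \cite{CNR}. Hence the \emph{Hodge star} $\star\beta=\langle\,\cdot\,,\beta\rangle\,dv$ is an isomorphism from $k$-forms to integral $(n-k)$-forms, and
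\begin{equation}\label{star}
\delta\star=\pm\star d^*.
\end{equation}
An integral form is called harmonic if it is the star of a harmonic form. By \cite[Theorem 5.11]{CNR}, the cohomologies $H^\bullet_{dR}(\M)$ of differential forms and $H^\bullet_{Sp}(\M)$ of integral forms are both isomorphic to $H^\bullet(M,\C)$.

Now suppose that $\M$ underlies a complex supermanifold $\X$ of dimension $r|m$, so that $n=2r$. As in \cite{DM}, a super-Hermitian form $h$ on a super vector space is \emph{positive} if $h(v,v)>0$ for even $v\neq0$ and $i^{-1}h(v,v)>0$ for odd $v\neq0$. By the sign rule, tensor products of positive forms are positive, and hence so are their exterior powers.

\begin{definition}[Hermitian and K\"ahler Metrics]
A Hermitian metric on a holomorphic vector bundle $\mathcal E$ is a super-Hermitian form on its smooth sections which is positive on the fibre $E_x$ at each point of $M$. A Hermitian metric on $\X$ is a Riemannian metric on $\M$, invariant under the complex structure, such that $\langle\bar\xi,\eta\rangle$ is a Hermitian metric on $\Omega^1_\X$. It is K\"ahler if its fundamental $(1,1)$-form $\omega$ is parallel.
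\end{definition}

\noindent Hermitian metrics exist by a partition of unity. For fixed $p$, the complex $(A^{p,\bullet}(\mathcal E),\bar\partial)$ computes $H^\bullet(\X,\Omega^p_\X\otimes\mathcal E)$ by the Dolbeault lemma, see \cite{HW} \cite{BHM}. Its pairing and the operator $\bar\partial^*$ are defined as in \eqref{pairing}. To treat both cases together, we let $(A^\bullet,D)$ denote either the de Rham complex or one of these Dolbeault complexes, and we put
\[
\Delta=\{D,D^*\},\qquad \Hh^k=A^k\cap\ker D\cap\ker D^*.
\]

Finally, we express these objects on $M$. Choose a smooth splitting $\OO_\M\cong\Lambda N^*$ \cite{Ba}, with projection $\pi:\M\to M$. In the complex case it need not be holomorphic. By a partition of unity, any locally free $\OO_\M$-module is isomorphic to the pull-back of its restriction to $M$, by an isomorphism which is the identity over $M$. We choose such isomorphisms for the cotangent sheaf, respecting types in the complex case, and for the smooth sections of $\mathcal E$. Then $A^k$ is the space of sections of a vector bundle $W^k$ of finite rank on $M$. In the two cases, the fibre $W^k_x$ is
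\begin{equation}\label{W}
\bigoplus_{j}\Lambda^{k-j}T_x^*M\otimes A^j(N_x),\qquad \bigoplus_{a,b}\Lambda^{p-a,k-b}T_x^*M\otimes A^{a,b}(N_x)\otimes E_x .
\end{equation}
Integrating first along $\pi$, we see that the $L^2$ pairing is the integral over $M$ of a nondegenerate sesquilinear form on $W^k$. Orders and symbols of operators will always refer to $M$. In particular, $\partial_\theta$ has order zero.

\section{The Laplacian and its Kernel}

\noindent It will be useful to allow metrics whose nilpotent terms are complex, the reduction remaining real. The pairing of such a \emph{complexified} metric is nondegenerate, though not super-Hermitian, and $D^*$ is still defined by \eqref{pairing}.

For any such metric, the Laplacian is elliptic. Indeed, in the de Rham case the symbols of $D$ and $D^*$ at $\xi\in T^*M$ are $i$ times the product with $\pi^*\xi$ and $-i$ times the contraction with its dual. The symbol of $\Delta$ is therefore multiplication by
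\[
\langle\pi^*\xi,\pi^*\xi\rangle=|\xi|^2+\text{nilpotent terms},
\]
and in the Dolbeault case it is half of this. It follows that $(A^\bullet,D)$ is an elliptic complex, that $(D,D^*)$ has injective symbol, and that $\Hh^k$ is finite-dimensional.

\begin{definition}[Disjointness]
We say that $D$ and $D^*$ are \emph{disjoint in degree $k$} if, in $A^k$, one has $\ker D^*\cap\im D=0$ and $\ker D\cap\im D^*=0$.
\end{definition}

\begin{lemma}\label{criterion}
For a real metric, the following conditions are equivalent:
\begin{enumerate}
\item $A^k=\Hh^k\oplus\im D\oplus\im D^*$;
\item the maps from $\Hh^k$ to $\ker D/\im D$ and to $\ker D^*/\im D^*$ in degree $k$ are bijective;
\item $D$ and $D^*$ are disjoint in degree $k$;
\item the $L^2$ pairing is nondegenerate on $\Hh^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two intersections in the definition of disjointness are $\Hh^k\cap\im D$ and $\Hh^k\cap\im D^*$. Under (1) they vanish, and then $\ker D=\Hh^k\oplus\im D$ and $\ker D^*=\Hh^k\oplus\im D^*$. This gives (2). The injectivity in (2) is (3).

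The operator $D+D^*:A^{k-1}\oplus A^{k+1}\to A^k$ has surjective symbol, so its image is the annihilator of the kernel of its adjoint:
\[
\im D+\im D^*=(\Hh^k)^\perp .
\]
If $Da+D^*b$ is harmonic, then $D^*Da=0$ and $DD^*b=0$. Under (3) both summands then vanish, which gives (4). Finally, (4) gives $A^k=\Hh^k\oplus(\Hh^k)^\perp$, and $\im D\cap\im D^*$ lies in $\Hh^k\cap(\Hh^k)^\perp=0$. This is (1).
\end{proof}

\begin{remark}[Consequences of the Hodge Property]
By \eqref{star}, condition (2) for $D=d$ says that the classes in $H^k_{dR}(\M)$ and in $H^{n-k}_{Sp}(\M)$ have unique harmonic representatives. The Hodge star then induces an isomorphism between these two groups. If the conditions hold in all degrees, then $D:\im D^*\to\im D$ and $D^*:\im D\to\im D^*$ are bijective. In that case $\ker\Delta=\Hh^\bullet$, and $\Delta$ is invertible on the orthogonal complement, so there is a Green operator.
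\end{remark}

\noindent We next study how disjointness depends on the metric.

\begin{lemma}\label{analytic}
Fix $k$.
\begin{enumerate}
\item Disjointness in degree $k$ is an open condition on the metric.
\item Let $g_t$, $t\in\C$, be a polynomial family of complexified metrics with a fixed reduction. If disjointness in degree $k$ holds for one $t$, then it holds outside a closed discrete subset of $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive definite Hermitian metrics on the bundles $W^\bullet$. Let $\lla\,,\rra$ be the resulting $L^2$ product and $D^\dagger$ the corresponding adjoint. Write $(\alpha,\beta)=\lla\alpha,G\beta\rra$, where $G$ is a bundle automorphism. Then $D^*=G^{-1}D^\dagger G$. Let $Y$ be the closure of $\im D\oplus\im D^\dagger\subset A^k\oplus A^k$ in the Sobolev space $H^1$. It does not depend on $g$. Consider
\[
P:Y\to L^2,\qquad P(u,v)=(D^\dagger Gu,\;DG^{-1}v).
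\]
The operators $(D,D^\dagger G)$ and $(D^\dagger,DG^{-1})$ have injective symbols, and $Du=D^\dagger v=0$ on $Y$. So $P$ has closed range and a finite-dimensional kernel consisting of smooth sections. By the ordinary Hodge theory of elliptic complexes, the smooth elements of $Y$ are those of $\im D\oplus\im D^\dagger$. Hence disjointness is equivalent to the injectivity of $P$. An injective operator with closed range stays injective under small perturbations, and (1) follows.

In (2), the operator $P_t$ is holomorphic in $t$. Fix $s\in\C$, and let $Z$ and $R$ be the kernel and the range of $P_s$. For $t$ near $s$, the component $Z^\perp\to R$ of $P_t$ is invertible. Eliminating it identifies $\ker P_t$ with the kernel of a holomorphic family of linear maps $Z\to R^\perp$. Since $Z$ is finite-dimensional, the set where $P_t$ is not injective is an analytic subset of $\C$. It is thus either discrete or all of $\C$.
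\end{proof}

\noindent It remains to produce metrics with disjoint $D$ and $D^*$, and we reduce this to a computation on a single fibre $N_x$. Let $S_\eps$ be the automorphism of $W^\bullet$ which replaces $\theta$ by $\eps\theta$ in the coefficients of a form and leaves the differentials alone. Let $D_v$ be the differential $d$ or $\bar\partial$ of $N_x$, acting on \eqref{W}. Its cohomology on $N_x$ is the space $K$ of constants in the de Rham case, and of holomorphic forms in the Dolbeault case. Let $W_0\subset W^k$ be the subbundle in which the factor of forms on $N_x$ lies in $K$.

\begin{theorem}[Reduction to a Fibre]\label{adiabatic}
Fix a metric and a degree $k$. For $\eps>0$, let $Q_\eps$ be an even $\OO_\M$-linear automorphism of $A^\bullet$ of degree zero, and put $(\alpha,\beta)_\eps=(\alpha,Q_\eps\beta)$. Suppose that $S_\eps Q_\eps S_\eps^{-1}$ is polynomial in $\eps$, and that its constant term acts on \eqref{W} through a (bi)degree-preserving automorphism $Q$ of the forms on $N_x$. Give these forms the flat pairing twisted by $Q$. Let $T=\{D_v,D_v^*\}$ be the corresponding Laplacian, and let $b_0$ be the tensor product pairing on \eqref{W}. Assume that:
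\begin{enumerate}
\item the generalized kernel of $T$ is $K$, and the eigenvalues of $T$ on $W^k_x$ are independent of $x$ and do not lie in $(-\infty,0)$;
\item for some $\mu\in\C$, one has $\re\mu\, b_0(w,w)>0$ for all non-zero $w\in W_0$.
\end{enumerate}
Then, for small $\eps$, every non-zero $u\in A^k$ in the kernel of the Laplacian of $(\,,)_\eps$ satisfies $\re\mu\,(u,u)_\eps>0$. In particular, $D$ and its adjoint for $(\,,)_\eps$ are disjoint in degree $k$.
\end{theorem}

\begin{proof}
Put $b_\eps(\alpha,\beta)=\eps^{2m}(S_\eps^{-1}\alpha,S_\eps^{-1}\beta)_\eps$. The substitution $\theta\mapsto\eps\theta$ in the Berezin integral cancels the factor $\eps^{2m}$. It replaces $Q_\eps$ by $S_\eps Q_\eps S_\eps^{-1}$, and it evaluates the coefficients of $\langle\,,\rangle$ and $dv$ at $(x,\eps\theta)$. So $b_\eps$ comes from a smooth family of nondegenerate forms on $W^\bullet$, whose value at $\eps=0$ is $b_0$.

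Locally, $D$ is the sum of $\sum Dx^i\,\partial_{x^i}+\sum D\theta^\alpha\,\partial_{\theta^\alpha}$ and an $\OO_\M$-linear term. Therefore
\[
S_\eps DS_\eps^{-1}=\eps^{-1}D_v+D'_\eps,
\]
where $D'_\eps$ is a first-order operator, smooth in $\eps$ up to $\eps=0$. The symbol of $D'_0$ is $i\sigma$, where $\sigma$ is the product with $\xi$ or $\xi^{0,1}$ on the first factor of \eqref{W}. The $b_\eps$-adjoint of $D_v$ differs from $D_v^*$ by $\eps$ times a smooth family of bundle maps. Hence the $b_\eps$-adjoint of $S_\eps DS_\eps^{-1}$ is $\eps^{-1}D_v^*+D''_\eps$, where $D''_\eps$ is smooth in $\eps$ and $D''_0$ has symbol $-i\sigma^*$. The rescaled Laplacian is thus
\[
\eps^{-2}T+\eps^{-1}T'+P_\eps,\qquad T'=\{D_v,D_0''\}+\{D'_0,D_v^*\}.
\]
Here $P_\eps$ is a smooth family of second-order operators, and $P_0$ has symbol $\{\sigma,\sigma^*\}$, which is $|\xi|^2$ or $|\xi|^2/2$. Since $b_0$ is a tensor product, $\sigma$ and $\sigma^*$ anticommute with $D_v$ and $D_v^*$. So $T'$ has order zero.

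Write $W^k=W_0\oplus W_1$, where $W_1$ is the sum of the generalized eigenbundles of $T$ with non-zero eigenvalues. The maps $D_v$ and $D_v^*$ commute with $T$ and vanish on $K$. So they vanish on $W_0$, and their images in $W^k$ lie in $W_1$. It follows that $T'W_0\subset W_1$.

Let $\Theta$ be the identity on $W_0$, and let it be $e^{-i\varphi/2}$ on the generalized eigenbundle of an eigenvalue of argument $\varphi\in(-\pi,\pi)$. The eigenvalues of $\Theta$, and those of $\Theta T$ on $W_1$, have positive real parts. Choose a positive definite Hermitian metric on $W^k$ which makes the generalized eigenbundles orthogonal. On $W_1$, replace its squared norm $|w|^2$ by $\int_0^\infty|e^{-s\Theta T}w|^2ds$. Now $\Theta T$ has positive definite real part on $W_1$, and $\Theta P_\eps$ is strongly elliptic for small $\eps$.

Let $u=u_0+u_1$ be a non-zero element of the kernel of the rescaled Laplacian. Apply $\Theta$ to the equation and take the product with $u$ in the metric just chosen. G\aa rding's inequality gives
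\[
0\geq c\,\eps^{-2}\|u_1\|^2-C\eps^{-1}\|u_1\|\,\|u\|-C\|u\|^2,
\]
with $c,C>0$ independent of $\eps$. Thus $\|u_1\|\leq C'\eps\|u\|$. By (2), we obtain $\re\mu\,b_\eps(u,u)\geq(c'-C''\eps)\|u\|^2$ with $c'>0$, which proves the first claim. An element $u$ of $\ker D^*\cap\im D$ or of $\ker D\cap\im D^*$ is harmonic and satisfies $(u,u)_\eps=0$. So it vanishes.
\end{proof}

\section{The Radial Deformation and its Codifferential}

\noindent In this section and the next, $D=d$. We first construct the vector field $V$.

\begin{lemma}\label{radial}
Let $g$ be a Riemannian metric on $\M$.
\begin{enumerate}
\item There is a unique even real function $f\in\J^2$ such that $V=\grad f$ acts as the identity on $\J/\J^2$ and $Vf=2f$.
\item The field $V$ is the Euler vector field of a splitting of $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition on $\J/\J^2$ says that the quadratic part of $f$ at each point $x$ is $f_x$. Such functions exist, and their gradients act on $\J^w/\J^{w+1}$ as multiplication by $w$. Put $F(f)=\langle df,df\rangle-2f$, which then lies in $\J^3$. For an even function $\phi\in\J^w$ with $w\geq3$, we have
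\[
F(f+\phi)=F(f)+2V\phi-2\phi+\langle d\phi,d\phi\rangle\equiv F(f)+2(w-1)\phi\pmod{\J^{w+1}}.
\]
So $F(f)=0$ can be solved uniquely, one order at a time. Since $\J$ is nilpotent, this proves (1).

Next, $\prod_{w=0}^{2m}(V-w)=0$ on $\OO_\M$. The eigenspaces of the derivation $V$ therefore form a grading of the algebra $\OO_\M$, which identifies it with $\bigoplus\J^w/\J^{w+1}=\Lambda N^*$. This is Koszul's argument \cite{Kz}, and it proves (2).
\end{proof}

\begin{definition}[Radial Deformation]
The radial deformation of $g$ is the family $g_t$ given on $1$-forms by $g_t^{-1}=g^{-1}+t\,V\otimes V$.
\end{definition}

\noindent Since $V$ has nilpotent coefficients, $g_t$ is polynomial in $t$ and has the same reduction as $g$. We write $e$ for the product with $df$, $\iota$ for the contraction with $V$, and $L=\{d,\iota\}$ for the Lie derivative along $V$. Define an endomorphism $H$ of the $1$-forms by $\mathcal L_V(g^{-1})=-2\langle\,\cdot\,,H\,\cdot\,\rangle$, and extend it to all forms as an $\OO_\M$-linear derivation. Because $V$ is an Euler field, $H$ restricts on $M$ to the projection onto $N^*$, and $\dv V$ restricts to $-2m$.

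\begin{theorem}[Codifferential of the Radial Deformation]\label{codiff}
The pairing and the codifferential of $g_t$ are
\begin{gather}
(\alpha,\beta)_{g_t}=\big(\alpha,(1+2tf)^{-1/2}(1+te\iota)\beta\big),\label{gt}\\
d_t^*=d^*+t\,\Phi\iota,\qquad \Phi=2H-L-\dv V+1 .\label{dt}
\end{gather}
\end{theorem}

\begin{proof}
The operators $e$ and $\iota$ are adjoint, with $e^2=\iota^2=0$ and $\{e,\iota\}=2f$. Put $\rho=1+2tf$ and $B=1+te\iota$. On $1$-forms, $\langle\xi,\eta\rangle_{g_t}=\langle\xi,B\eta\rangle$. Since $df\wedge df=0$, the map $B$ is an automorphism of the algebra of forms, so the same identity holds in all degrees. On $1$-forms $(e\iota)^j$ has supertrace $(2f)^j$ for $j\geq1$, so $B$ has Berezinian $\rho$. Hence the volume of $g_t$ is $\rho^{-1/2}dv$, which proves \eqref{gt}.

It follows that $d_t^*=B^{-1}\rho^{1/2}d^*\rho^{-1/2}B$. For an even function $\phi$, we have $d^*\phi=\phi\, d^*-\iota_{\grad\phi}$ as operators. Therefore
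\[
\rho^{1/2}d^*\rho^{-1/2}=d^*+t\rho^{-1}\iota .
\]
Taking adjoints in $\{d,e\}=0$ and $\{d,\iota\}=L$ gives $\{d^*,\iota\}=0$ and $\{d^*,e\}=L^*$. Thus $d^*B=Bd^*+tL^*\iota$. Also $\iota e\iota=2f\iota$, so $\iota B=\rho\iota$. Altogether,
\[
d_t^*=d^*+tB^{-1}(L^*+1)\iota .
\]
The factor $B^{-1}$ can be dropped, because $B$ is the identity on $\ker\iota$ and
\[
\iota L^*\iota=-d^*\iota e\iota-\iota e\iota\, d^*=-2d^*f\iota-2f\iota\,d^*=2\iota^2=0 .
\]
Finally, $V\langle\alpha,\beta\rangle=\langle L\alpha,\beta\rangle+\langle\alpha,L\beta\rangle-2\langle\alpha,H\beta\rangle$. Integration by parts gives $L^*=2H-L-\dv V$, and \eqref{dt} follows.
\end{proof}

\noindent We now apply this to a flat fibre $N_x$ with $t=1$. Up to the sign of the curvature, the resulting metric is that of a round sphere of dimension $0|2m$ in orthographic coordinates.

\begin{lemma}\label{sphere}
Give $N_x$ the radial deformation of its flat metric at $t=1$. Its Laplacian $T$ has the constants as generalized kernel, and all its other eigenvalues are positive integers which do not depend on $x$. The volume of $N_x$ is positive.
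\end{lemma}

\begin{proof}
Grade the forms by the \emph{weight} $w$, which is the eigenvalue of $L$, that is, the total degree in $\theta$ and $d\theta$. On $j$-forms we have $\Phi=2j+2m+1-w$. The flat Laplacian lowers the weight by $2$. By \eqref{dt}, $T$ is therefore triangular, and its diagonal part on $j$-forms of weight $w$ is
\begin{equation}\label{T0}
T_{\mathrm{diag}}=(2j+2m-1-w)\,d\iota+(2j+2m+1-w)\,\iota d .
\end{equation}
The forms of weight $0$ are the constants. For $w>0$, the identity $d\iota+\iota d=w$ splits the space as $\im d\oplus\im\iota$. If the first summand is non-zero, then $j\geq1$ and $w\leq j-1+2m$. The eigenvalue $w(2j+2m-1-w)$ on it is thus positive. On the second summand $w\leq j+2m$, so the eigenvalue $w(2j+2m+1-w)$ is positive too.

Only the term in $f_x^m$ contributes to the volume, which equals
\[
\int_{N_x}(1+2f_x)^{-1/2}dv=(2m-1)!!\int_{N_x}e^{-f_x}dv>0.\qedhere
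\]
\end{proof}

\section{The Hodge Theorem on a Real Supermanifold}

\noindent Theorem \ref{adiabatic} treats one degree at a time. Since the de Rham complex is unbounded, we also need an estimate which is uniform in the degree. We prove it in the Appendix. Let $\Delta_t$ be the Laplacian of $g_t$.

\begin{lemma}\label{high}
There are $k_0$ and $t_1$ such that $\Delta_t$ is injective on $A^k$ for all $k\geq k_0$ and $t\geq t_1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We take the three statements in order.

(1) Put $t=\eps^{-2}$ and $Q_\eps=(1+2tf)^{-1/2}(1+te\iota)$, as in \eqref{gt}. The function $f$ lies in $\J^2$ and has quadratic part $f_x$. The operators $e$ and $\iota$ have coefficients in $\J$, and their linear parts are the corresponding operators on $N_x$. So $S_\eps Q_\eps S_\eps^{-1}$ is polynomial in $\eps$, and its constant term defines the pairing of Lemma \ref{sphere}. On $W_0=\Lambda^kT^*M\otimes\C$, the form $b_0$ is a positive multiple of the usual one. Theorem \ref{adiabatic} thus applies with $\mu=1$.

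For each $k$ and all large $t$, it follows that $\re(u,u)_{g_t}>0$ for every non-zero $u\in\Hh^k$. As $(u,u)_{g_t}$ is imaginary for odd $u$, the space $\Hh^k$ is even and the pairing on it is positive definite. By Lemma \ref{criterion}, $g_t$ is Hodge in degree $k$. Choose $t_0\geq t_1$ so that this holds for all $k<k_0$ and $t\geq t_0$. For $k\geq k_0$ we have $\Hh^k=0$ by Lemma \ref{high}, and Lemma \ref{criterion} applies again.

(2) The first claim follows from (1) and Lemmas \ref{criterion} and \ref{analytic}, and so does openness. In particular, $g_t$ is Hodge for all real $t$ outside a countable set. Since $g_t\to g$ as $t\to0$, with constant reduction, the Hodge metrics are dense in both spaces.

(3) Choose a splitting of $\M$, a complex structure on $N$ compatible with its symplectic form, and a unitary connection. Let $g'$ be the metric for which the horizontal and vertical directions are orthogonal, the first carrying the metric of $M$ and the second the flat metrics of the fibres. It has the same reduction as $g$. Its volume element does not depend on $\theta$, so its total volume is zero. The pairing thus vanishes on $\Hh^0=\C$, and $g'$ is not Hodge in degree $0$.

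Let $k\geq1$. For $g'$, the field $V$ is the Euler field of the splitting, $H$ counts vertical differentials, and $\dv V=-2m$. The group $U(1)$ rotates the fibres and preserves every $g'_t$. Hence $d$, $d^*_t$ and $\iota$ preserve the $U(1)$-charge, and different charges are orthogonal. Let $\theta^1,\dots,\theta^m$ be local complex fibre coordinates of charge $1$, with covariant differentials $\psi^1,\dots,\psi^m$. The largest charge of a $j$-form is $m+j$. Let $U$ be the space of $(k-1)$-forms of charge $m+k-1$. Its elements are locally of the form
\[
\beta=\theta^1\cdots\theta^m\,s(x,\psi^1,\dots,\psi^m),
\]
with $s$ a homogeneous polynomial of degree $k-1$ in $\psi$. There are no $(k-2)$-forms of this charge, so $d_t^*\beta=\iota\beta=0$. Consequently $\iota d\beta=L\beta=(m+k-1)\beta$ and $\Phi\beta=(m+k)\beta$. By \eqref{dt},
\begin{equation}\label{wall}
d_t^*d\beta=\Delta\beta+t(m+k)(m+k-1)\beta .
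\end{equation}

The space $U$ consists of the sections of a bundle associated with an irreducible representation of $U(m)$. By Schur's lemma, the pairing of $g'$ on $U$ is a non-zero constant times a positive definite $L^2$ product. The elliptic operator $\Delta$ is symmetric for this product, so it has an eigenform $\beta\in U$ with a real eigenvalue $\lambda$. Take $t=-\lambda/((m+k)(m+k-1))$. By \eqref{wall}, the exact form $d\beta$ is harmonic for $g'_t$. It is non-zero, because $\iota d\beta\neq0$. So $g'_t$ is not Hodge in degree $k$.
\end{proof}

\section{The Hodge Theorem on a Complex Supermanifold}

\noindent The radial deformation does not in general preserve Hermitian metrics. We use instead a conformal change in the odd directions, and we again begin with one fibre. For $\zeta\in\C^\times$, multiply the flat metric of $N_x$ by $e^{\zeta f_x}$. On forms of total degree $j$, the resulting pairing is
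\begin{equation}\label{gauss}
\big(\alpha,\,e^{-\zeta(j+m)f_x}\beta\big),
\end{equation}
where $(\,,)$ is the flat pairing. Let $T_\zeta$ be the Laplacian of $D_v=\bar\partial$, or of $D_v=d$, for \eqref{gauss}.

\begin{lemma}\label{gaussian}
The following statements hold:
\begin{enumerate}
\item the generalized kernel of $T_\zeta$ is $K$;
\item $T_\zeta$ is conjugate to $\zeta T_1$ in each (bi)degree;
\item for $\zeta=1$, the pairing \eqref{gauss} is positive on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\bar\partial$. Let $\iota''$ be the contraction with $\sum\bar\theta^a\partial_{\bar\theta^a}$, so that $L''=\{\bar\partial,\iota''\}$ is the degree in $\bar\theta$ and $d\bar\theta$. The proof for $d$ is the same, with $\iota$ and $L$ in place of $\iota''$ and $L''$.

(1) First use a single weight $e^{-\lambda f_x}$, with $\lambda\neq0$, in all degrees. The adjoint of $\bar\partial$ is then $\bar\partial^*+\lambda\iota''$, and the Laplacian is $\lambda L''$ plus the flat Laplacian, which lowers $L''$. Its generalized kernel is $\ker L''=K$. Both $\bar\partial$ and its adjoint vanish on $K$, so their images lie in the sum of the other generalized eigenspaces. Hence they are disjoint.

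In finite dimension, $\ker D_v^*=(\im D_v)^\perp$ and $\im D_v^*=(\ker D_v)^\perp$. So disjointness in a given bidegree depends only on the pairing in that bidegree. Taking $\lambda=\zeta(j+m)$, we conclude that $D_v$ and $D_v^*$ are disjoint in all bidegrees for \eqref{gauss}. It follows that $T_\zeta$ is invertible on $\im D_v\oplus\im D_v^*$. In each bidegree, the codimension of this space is the dimension of the cohomology $K$. As $T_\zeta$ vanishes on $K$, the claim follows.

(2) Conjugation by $S_{\sqrt\zeta}$ multiplies $f_x$ by $\zeta$, and it multiplies $\bar\partial$ and the flat $\bar\partial^*$ by $\zeta^{-1/2}$. It therefore takes $T_1$ to $\zeta^{-1}T_\zeta$.

(3) The holomorphic $j$-forms are the tensor product of the holomorphic functions and the constant $(j,0)$-forms, and the metric is positive on the latter. So it suffices to show that $(\alpha,\beta)_\lambda=(\alpha,e^{-\lambda f_x}\beta)$ is positive on holomorphic functions for $\lambda>0$. In orthogonal coordinates this pairing is a tensor product of $m$ pairings in one variable, so we may assume $m=1$. Then $(1,1)_\lambda>0$ by our choice of orientation. The weighted codifferential $d^*+\lambda\iota$ sends $d\theta$ to $\lambda\theta$. Hence
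\[
\lambda\,(\theta,\theta)_\lambda=(d\theta,d\theta)_\lambda=\langle d\bar\theta,d\theta\rangle\,(1,1)_\lambda,
\]
which is a positive multiple of $i$.
\end{proof}

\noindent The lemma does not assert that the non-zero eigenvalues of $T_1$ are positive. This is why we have allowed complexified metrics.

\begin{proof}[Proof of Theorem \ref{complex}]
(1) Let $g$ be a Hermitian metric, and let $f$ be the function of Lemma \ref{radial}. Choose a smooth subbundle $\mathcal V$ of the tangent sheaf, of real rank $0|2m$ and invariant under the complex structure. For instance, one can take $\pi^*N$ under the identifications of Section 2. Since $\mathcal V$ restricts to $N$, the tangent sheaf is $\mathcal V^\perp\oplus\mathcal V$. Put
\[
\hat g_t=g|_{\mathcal V^\perp}\oplus e^{tf}g|_{\mathcal V}.
\]
This is a polynomial family with constant reduction. It starts at $g$ and is Hermitian for real $t$. Its pairing is $(\alpha,e^{-t(j+m)f}\beta)$, where $j$ counts the factors from $\mathcal V^*$.

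Choose the identifications of Section 2 again, so that they respect $\mathcal V^\perp\oplus\mathcal V$. Fix one of the complexes $A^{p,\bullet}(\mathcal E)$, or the de Rham complex, and fix a degree. For $t=\zeta\eps^{-2}$, the operator $Q_\eps=e^{-t(j+m)f}$ is of the kind considered in Theorem \ref{adiabatic}, and the limiting pairing on $N_x$ is \eqref{gauss}.

For $\zeta=1$, the form $b_0$ on $W_0$ is an orthogonal sum of tensor products of positive forms, by Lemma \ref{gaussian}(3). Here it matters that elements of $W_0$ contain no $d\bar\theta$. So hypothesis (2) of Theorem \ref{adiabatic} holds with $\mu=1-i$, and by compactness it holds for all $\zeta$ near $1$. The fibres $N_x$ are all isometric. By Lemma \ref{gaussian}(1) and (2), hypothesis (1) therefore holds for all but finitely many $\zeta$ on the unit circle. We choose $\zeta$ satisfying both hypotheses, and obtain disjointness in the given degree for some complex $t$.

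By Lemma \ref{analytic}, disjointness in this degree holds for all $t$ outside a discrete set. By Lemma \ref{criterion}, all the required decompositions then hold for $\hat g_t$ when $t$ is real and lies outside a countable set. Letting $t\to0$ proves density, and Lemma \ref{analytic} gives openness in each degree.

(2) The form $\omega^k$ is parallel, so it is closed and coclosed. It has pure type and different types are orthogonal, so it is also annihilated by $\bar\partial$ and $\bar\partial^*$. The restriction of $\omega$ to the odd tangent space at a point is a non-zero polynomial in the commuting variables $d\theta^a$ and $d\bar\theta^a$. Hence $\omega^k\neq0$ for every $k$.

For $k>r$ we have $H^{2k}_{dR}(\M)=H^{2k}(M,\C)=0$. We also have $H^k(\X,\Omega^k_\X)=0$, because $\Omega^k_\X$ has a finite filtration whose quotients are vector bundles on the $r$-dimensional complex manifold $M$. So the non-zero harmonic form $\omega^k$ is both $d$-exact and $\bar\partial$-exact.
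\end{proof}

\begin{example}
Let $\X=C\times\C^{0|1}$, with $C$ an elliptic curve. This is the super Riemann surface of genus one with odd theta characteristic, whose Hodge-to-de Rham spectral sequence is computed in \cite[Example 5.13]{CNR}. The first non-zero differential there sends $\theta$ to $d\theta$. For the flat K\"ahler metric $g$, the same form $d\theta$ is exact and harmonic. So $g$ already fails to be Hodge in degree one.

For the radial deformation of $g$, the Laplacian $\Delta_t$ is triangular with respect to the weight. Its diagonal part is $\Delta_C+tT_{\mathrm{diag}}$, with $T_{\mathrm{diag}}$ as in \eqref{T0}. For $t>0$, its kernel is therefore spanned by $1$, $dz$, $d\bar z$ and $dz\,d\bar z$, and the pairing on these forms is positive. Thus $g_t$ is Hodge for every $t>0$.

On the other hand, let $\lambda>0$ be an eigenvalue of $\Delta_C$. Then so is $l^2\lambda$ for every integer $l\geq1$. By \eqref{wall}, $g_t$ is not Hodge in degree $k\geq 1$ for $t=-l^2\lambda/(k(k+1))$. These values are dense in the negative half-line. So the countable set of exceptional parameters need not be discrete, and the set of metrics which are Hodge in all degrees need not be open.
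\end{example}

\noindent Our proof of Theorem \ref{complex} does not locate the exceptional real parameters. We therefore do not obtain the Hermitian analogue of Theorem \ref{main}(1).

\begin{problem}
Does every Hermitian metric on a compact complex supermanifold have a polynomial deformation, with constant reduction, which satisfies the Hodge theorem in all bidegrees for all large values of the parameter?
\end{problem}

\appendix

\section{The Laplacian in High Degree}

\begin{proof}[Proof of Lemma \ref{high}]
By \eqref{dt},
\begin{equation}\label{Dt}
\Delta_t=\Delta+t\,\Phi L+t\,[d,\Phi]\,\iota .
\end{equation}
We show that, after a rescaling which depends on $k$ and $t$, the middle term dominates.

Use the splitting defined by $V$. Regard $N$ as an ordinary vector bundle, and give it a Euclidean metric and a metric connection. A local orthonormal frame of $N$ provides odd coordinates $\theta^\alpha$, with covariant differentials $\psi^\alpha$. Together with an orthonormal coframe $\eta^i$ of $M$, the $\psi^\alpha$ form a coframe $\eta^A$ of $\M$. We use these coframes to define $W^k$. If $\iota_A$ are the dual contractions, then $\iota=\sum\theta^\alpha\iota_\alpha$, and $L$ is the total degree in $\theta$ and $\psi$.

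Declare the monomials in $\theta^\alpha$, $\eta^i$ and $\psi^\alpha$ to be orthogonal. Give each of them the squared norm $\prod_\alpha a_\alpha!$, where $a_\alpha$ is the exponent of $\psi^\alpha$. This defines a positive definite metric on $W^k$. The Levi-Civita connection of $M$ and the connection on $N$ induce a metric connection $\nabla^\circ$ on $W^k$, which commutes with $S_\eps$. The operators $\eta^A\iota_B$ have norm at most $k$ on $W^k$.

Let $k,t\geq1$, put
\[
\eps=(tk)^{-1/2},
\]
and write $\widetilde P=S_\eps PS_\eps^{-1}$ for any operator $P$. The symbol $O(a)$ denotes a bundle map of norm at most $Ca$, with $C$ independent of $k$ and $t$. The symbol $\EE^s$ denotes a polynomial of degree at most $s$ in the $\eta^A\iota_B$, whose coefficients are functions on $\M$ independent of $k$ and $t$. The derivatives $\partial_A=(\partial_i,\partial_\alpha)$ with respect to $x^i$ and $\theta^\alpha$ act on the coefficients of a form. We work in finitely many charts, and we omit signs due to parity, which do not affect norms. Then
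\begin{equation}\label{sizes}
\widetilde{\EE}^s=O(k^s),\qquad\widetilde{\theta}^\alpha=O(\eps),\qquad\widetilde{\partial}_\alpha=O(\eps^{-1}),\qquad\widetilde{\partial}_i=\nabla_i^\circ+O(k).
\end{equation}
The derivatives in $x$ of the last error term are also $O(k)$.

\emph{The first term.} On forms, the Levi-Civita connection of $g$ is $\partial_A+\EE^1$, and the curvature term in the Weitzenb\"ock formula is of type $\EE^2$. Hence
\[
\Delta=\sum a^{AB}\partial_A\partial_B+\sum\EE^1\partial_A+\EE^2,
\]
where the $a^{AB}$ are functions and $-a^{ij}$ restricts to the inverse metric of $M$. By \eqref{sizes},
\[
\widetilde\Delta=(\nabla^\circ)^\dagger\nabla^\circ+\sum R^{ij}\nabla^\circ_i\nabla^\circ_j+O(k+\eps^{-1})\nabla^\circ+O(k^2+\eps^{-2}).
\]
Here $R^{ij}$ is multiplication by $a^{ij}(x,\eps\theta)-a^{ij}(x,0)$, so $R$ and its covariant derivative are $O(\eps)$.

\emph{The second term.} On $k$-forms, the degree in $\psi$ lies between $k-n$ and $k$, and the degree in $\theta$ is at most $2m$. Thus $\widetilde L=L=k+O(1)$. The operator $H$ is the degree in $\psi$ plus terms of the form $\theta^\alpha\EE^1$. So $\widetilde\Phi=k+O(1)+O(\eps k)$, and
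\[
t\,\widetilde\Phi\widetilde L=tk^2+O(tk)+O(\eps tk^2).
\]

\emph{The third term.} We have $[d,\Phi]=2[d,H]-d(\dv V)\wedge$. The commutator $[d,H]$ is a derivation of degree one of the algebra of forms, so it is determined by its values on functions and on the coframe. Therefore
\[
[d,\Phi]=\sum\eta^A\Big(\sum c_A^B\partial_B+\EE^1\Big)
\]
for some functions $c_A^B$. Composition with $\iota=\sum\theta^\alpha\iota_\alpha$ gives terms of the types $\EE^1\theta^\alpha\partial_i$, $\EE^1\partial_\beta\theta^\alpha$ and $\theta^\alpha\EE^2$. By \eqref{sizes} and the identity $\eps tk=\eps^{-1}$, the rescaled third term is
\[
O(\eps^{-1})\nabla^\circ+O(tk)+O(\eps tk^2).
\]

We now add the three terms of \eqref{Dt}, integrate by parts, and use $\eps^{-2}=tk$. For $u\in A^k$, this gives
\begin{align*}
\re\lla\widetilde\Delta_tu,u\rra\geq{}&(1-C\eps)\|\nabla^\circ u\|^2-C(k+\eps^{-1})\|\nabla^\circ u\|\,\|u\|\\
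&+\big(tk^2-C(k^2+tk+\eps tk^2)\big)\|u\|^2 .
\end{align*}
Once $C\eps\leq1/2$, completing the square yields
\[
\re\lla\widetilde\Delta_tu,u\rra\geq tk^2\Big(1-C'\Big(\frac1t+\frac1k+\frac1{\sqrt{tk}}\Big)\Big)\|u\|^2,
\]
with $C'$ independent of $k$ and $t$. The coefficient is positive when $k$ and $t$ are both large, so $\Delta_t$ is then injective on $A^k$.
\end{proof}

\end{document}
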